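# The price of determinism in coordinate descent

Claude

*Autonomous unpublished manuscript*

## Abstract

Accelerated randomized coordinate descent halves the optimality gap of a strongly convex function of $n$ variables with $O(n\sqrt\kappa)$ partial derivatives, where $\kappa$ is the coordinate condition number. We prove that for $\kappa\ge2$ every deterministic algorithm needs $\Omega(\min\{n^{3/2}\sqrt\kappa,\,n^2\}/\log n)$ queries. This holds even with function values, exact coordinate minimization and unlimited computation. Full-gradient methods match the bound up to logarithms, so the worst-case advantage of coordinate methods is due to randomization.

We also treat high-dimensional blocks with smoothness constants $L_1\ge\dots\ge L_n$, each of which can be minimized exactly. The randomized complexity is $\Theta(\sum_{i\ge2}\sqrt{L_i})$, so the method of Diakonikolas and Orecchia is optimal. The deterministic complexity is $\sum_{i\ge2}\sqrt{iL_i}$, up to a factor $n^{o(1)}$. Finally, we show that a cyclic sweep matches the descent guarantee of a gradient step up to a factor $O(\log n)$ on every smooth function.

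## 1. Model, prior work and results

### The model

Split $\mathbb R^N$ into $n$ blocks of size $b$, so $N=nb$. Ordinary coordinate descent is the case $b=1$. Write $x^i$ for block $i$ of $x$. Norms are Euclidean unless marked. A differentiable function $f$ is *$L_i$-smooth in block $i$* if

$$f(x+h)\le f(x)+\langle\nabla f(x),h\rangle+\tfrac{L_i}2\|h\|^2$$

for every $x$ and every $h$ supported on block $i$.

We minimize 1-strongly convex functions with given constants $L_i$. A query names any point $x$ and any block $i$, and is of one of two kinds:

- an **evaluation** returns $f(x)$ and $\nabla_if(x)$;
- a **minimization** returns the exact minimizer of $f$ over block $i$, with the other blocks of $x$ fixed.

Algorithms are arbitrary measurable rules. We assume no span condition and no bound on the query points. The goal is to output $\hat x$ with

$$f(\hat x)-f^*\le\tfrac12\,(f(0)-f^*). \tag{1}$$

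Let Det be the least number of queries with which a deterministic algorithm guarantees (1). Let Rand be the same number for randomized algorithms, with (1) holding in expectation. Repeating an algorithm $\log_2(1/\varepsilon)$ times gives relative accuracy $\varepsilon$.

We use one standard fact. A convex $f$ is $(\sum_{i\in G}L_i)$-smooth jointly in any set $G$ of blocks. To see this, apply convexity to $x+h=\sum_{i\in G}\theta_i(x+h^i/\theta_i)$ with $\theta_i=L_i/\sum_{k\in G}L_k$.

### Best previous results

**Randomized upper bounds.** Following Nesterov [12], the papers [2, 13] achieve $O(\sum_i\sqrt{L_i})$ queries. Diakonikolas and Orecchia [6] remove the largest constant, here $L_1$, by minimizing that block exactly. After $k$ iterations of $O(1)$ queries each, their method AAR-BCD satisfies

$$\mathbb E f(y_k)-f^*\le \frac{2\big(\sum_{i\ge2}\sqrt{L_i}\big)^2\|x^*\|^2}{k(k+3)}.$$

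Since $\|x^*\|^2\le2(f(0)-f^*)$, this gives

$$\mathrm{Rand}=O\Big(\sum_{i\ge2}\sqrt{L_i}\Big). \tag{2}$$

**Deterministic upper bounds.** Suppose all $L_i=\kappa$. Then $f$ is $n\kappa$-smooth, and a full gradient costs $n$ queries. Accelerated gradient descent and the center-of-gravity method give

$$\mathrm{Det}=O\big(n\min\{\sqrt{n\kappa},\ N\log(n\kappa)\}\big). \tag{3}$$

For two blocks, Kovalev, Gasnikov and Malinovsky [9] obtain $O(\sqrt{L_i})$ queries to block $i$ deterministically.

**Lower bounds.** Sun and Ye [17] show that cyclic coordinate descent can be much slower than its randomized version. Their result concerns that particular method. The lower bounds in [8, 14] apply to linear-span methods with gradient queries, and they match the randomized rate. Woodworth and Srebro [18] separate deterministic from randomized algorithms for a different problem, high-dimensional finite sums. To our knowledge, no previous result excludes a deterministic coordinate method with the rate $O(n\sqrt\kappa)$.

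### New results

**Theorem 1 (main result).** *Let $n\ge12$, $b\ge1$, $L_1=\dots=L_n=\kappa>1$ and $p=\lceil8\ln N\rceil$. Then*

$$\mathrm{Det}\ \ge\ \Big\lfloor\frac n{12}\Big\rfloor\cdot\Big\lfloor\frac{\min\{\sqrt{n(\kappa-1)},\,N\}}{96p}\Big\rfloor .$$

For scalar coordinates and $\kappa\ge2$, Theorem 1 and (3) give

$$\mathrm{Det}=\widetilde\Theta\big(\min\{n^{3/2}\sqrt\kappa,\ n^2\}\big),\qquad\text{whereas}\qquad \mathrm{Rand}=O(n\sqrt\kappa).$$

The gap is $\Omega(\sqrt n/\log n)$ throughout $2\le\kappa\le n$. It applies to every deterministic ordering, adaptive selection rule and momentum scheme.

Theorem 1 also applies to derivative-free optimization. Take $b=1$. Applying the joint smoothness fact to $f-\frac12\|x\|^2$ shows that the global condition number is at most $K=1+n(\kappa-1)$. So for $K\ge\log^3n$, deterministic methods need $\Omega(n\min\{\sqrt K,n\}/\log n)$ exact function values. The recent smooth lower bounds [19, 20] require bounded queries and stop at a cubic dimension threshold. The high-accuracy regime and unrestricted queries are listed as open in [19].

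The next theorem settles the question behind [6]: how much can exact block minimization help?

**Theorem 2.** *Let $n\ge2$ and $L_1\ge L_2\ge\dots\ge L_n\ge4$, where only $L_1$ may be infinite. In the worst case over the block size,*

$$\mathrm{Rand}=\Theta\Big(\sum_{i\ge2}\sqrt{L_i}\Big),\qquad c\sum_{i\ge2}\sqrt{iL_i}\ \le\ \mathrm{Det}\ \le\ 2^{O(\sqrt{\log n})}\sum_{i\ge2}\sqrt{iL_i}.$$

*All constants are absolute, and both lower bounds hold for quadratics.*

The randomized upper bound is (2), and the other three bounds are new. Even when every block can be minimized exactly, only one smoothness constant can be removed.

The last result shows that the plain cyclic method nearly attains the guarantee of gradient descent.

**Theorem 3.** *Let $n\ge2$, let $\nabla f$ be $L$-Lipschitz, and let $f$ be $\lambda$-smooth in each block. Convexity is not required. One cyclic sweep of block gradient steps of size $1/\lambda$ takes $x$ to a point $x^+$ with*

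$$f(x)-f(x^+)\ \ge\ \frac{\lambda\,\|\nabla f(x)\|^2}{2(\lambda+L\lceil\log_2n\rceil)^2}.$$

With $\lambda=L\lceil\log_2n\rceil$, the decrease is at least $\|\nabla f(x)\|^2/(8L\lceil\log_2n\rceil)$. The general bound of Beck and Tetruashvili [3] has $\sqrt n$ in place of $\log n$. Logarithmic bounds were known for quadratics [15, 16]. Randomly permuted sweeps are studied in [21], whose full text we have not been able to consult.

## 2. Proof of Theorem 1

We start from Nemirovski's function $\max_t(\langle a_t,x\rangle-t\delta)$ [11], smoothed locally as in [7]. As in [18], we group queries into rounds. The vector $a_t$ is chosen to be invisible during round $t$.

The obstacle is dimension. There can be far more than $N$ queries, so $a_t$ cannot be orthogonal to all earlier query points. We address this with a *temporary* quadratic term, a variant of the wall function of [4]. When its round ends, we replace the quadratic by its tangent planes at the points used in that round. This lowers it enough at earlier points to offset their correlation with $a_t$. It also leaves the term harmless at a point where the function is very low. A Moreau envelope with a Huber correction restores smoothness.

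### 2.1 Two auxiliary functions

Let $\phi(s)=(1+s/p)_+^p$. For $z\in\mathbb R^k$ with $k\le N$, define the Tsallis-type soft maximum

$$S(z)=\min_{\tau\in\mathbb R}\Big\{\tau+\sum_t\phi(z_t-\tau)\Big\}.$$

**Lemma 4.**

1. *$S$ is convex and nondecreasing in each entry. Also $S(z+c\mathbf 1)=S(z)+c$ and $\max z\le S(z)\le\max z+p$.*
2. *$S$ is $C^2$, and $S(z+h)\le S(z)+\langle\nabla S(z),h\rangle+\|h\|_\infty^2$.*
3. *Appending entries to $z$ cannot decrease $S$. If the new entries are at most $\max z-p$, the value is unchanged and the gradient is extended by zeros.*

*Proof.* Convexity, monotonicity and the translation rule follow from the definition. The lower bound uses $\phi(s)\ge\max\{s,0\}$. The upper bound uses $\tau=\max z+p$.

The optimal $\tau$ is the unique solution of $\sum_t\pi_t=1$, where $\pi_t=\phi'(z_t-\tau)$. It is a $C^1$ function of $z$ by the implicit function theorem. Put $c_t=\phi''(z_t-\tau)$. Then

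$$\nabla S=\pi,\qquad \nabla^2S=\operatorname{diag}(c)-\frac{cc^\top}{\sum_tc_t}.$$

Since $c_t\le\pi_t^{(p-2)/(p-1)}$, Hölder's inequality gives $\sum_tc_t\le N^{1/(p-1)}\le2$. This proves part 2.

Finally, $\pi_t\le1$ forces $\tau\ge\max z$. Part 3 follows because $\phi\ge0$, and both $\phi$ and $\phi'$ vanish on $(-\infty,-p]$. ∎

Put $\beta=\sqrt p$, and define the Huber function

$$H(v)=\max_{\|w\|\le\beta}\big\{\langle w,v\rangle-\tfrac12\|w\|^2\big\}.$$

It is convex and nonnegative. Its gradient is the projection onto the ball of radius $\beta$, and

$$\beta\|v\|-\tfrac p2\le H(v)\le\tfrac12\|v\|^2. \tag{4}$$

As $\nabla H$ is 1-Lipschitz, $\frac12\|v\|^2-H(\Pi v)$ is convex for every orthogonal projector $\Pi$.

### 2.2 The adversary

Let $m=\lfloor n/12\rfloor$, and let $T$ be the second factor in Theorem 1. We may assume $T\ge1$. Then $N\ge96p\ge1920$. Set

$$\mu=\frac{N}{1024\,pT^2}.$$

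We construct a $\mu$-strongly convex function $f$. The actual instance is $f/\mu$, and all values and derivatives are divided by $\mu$ before the algorithm sees them.

Fix a deterministic algorithm that makes fewer than $mT$ queries. Treat its output as one more evaluation query, and pad to exactly $mT$ queries. Divide them into $T$ rounds of $m$ queries.

At the start of round $t$, we have orthogonal vectors $a_1,\dots,a_{t-1}$ and functions $\ell_1,\dots,\ell_{t-1}$ of $(x,y)\in\mathbb R^N\times\mathbb R^N$. Let $P_t$ project onto $\{a_1,\dots,a_{t-1}\}^\perp$. Define

$$\hat\ell_t(y)=\tfrac12\|P_ty\|^2-2pt,$$

$$\Phi_t(x,y)=\tfrac\mu2\|x\|^2+\|x-y\|^2+S(\ell_1,\dots,\ell_{t-1},\hat\ell_t),\qquad f_t(x)=\min_y\Phi_t(x,y).$$

**During round $t$,** answer each query $q$ according to $f_t$, and record three things:

- its block $i_q$;
- a point $x_q$, which is the query point for an evaluation and the returned point for a minimization;
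- the minimizer $y_q$ of $\Phi_t(x_q,\cdot)$.

**At the end of round $t$,** let $E_t$ be the span of $a_1,\dots,a_{t-1}$ together with $x_q$, $y_q$ and the coordinate vectors of block $i_q$, for all $q$ in this round. Then

$$\dim E_t\le T+m(b+2)\le N/2.$$

Let $\Pi_t$ project onto $E_t^\perp$. Draw a fresh standard Gaussian vector $\xi_t$, and set

$$a_t=\Pi_t\xi_t,\qquad W_t=\{0\}\cup\{P_ty_q: q\text{ in round }t\},$$

$$\omega_t(y)=\max_{w\in W_t}\big\{\langle w,y\rangle-\tfrac12\|w\|^2\big\},$$

$$\ell_t(x,y)=\langle a_t,x\rangle-H(\Pi_t(x-y))+\omega_t(y)-2pt.$$

The set $W_t$ lies in both $E_t$ and the range of $P_t$. In particular $\Pi_t(P_ty-w)=\Pi_ty$ for $w\in W_t$. Therefore

$$\omega_t(y)=\tfrac12\|P_ty\|^2-\tfrac12\min_{w\in W_t}\|P_ty-w\|^2\ \le\ \tfrac12\|P_ty\|^2-\tfrac12\|\Pi_ty\|^2. \tag{5}$$

**The final function** is

$$f(x)=\min_y\Phi(x,y),\qquad \Phi(x,y)=\tfrac\mu2\|x\|^2+\|x-y\|^2+S(\ell_1,\dots,\ell_T).$$

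We check that these objects are well defined. By the translation rule,

$$\Phi(x,y)-\tfrac\mu2\|x\|^2=\tfrac12\|x-y\|^2+S\Big(\big(\ell_t+\tfrac12\|x-y\|^2\big)_{t\le T}\Big).$$

Each argument of $S$ on the right is jointly convex. So the right side is jointly convex, and strongly convex in $y$. Hence the minimizer $y(x)$ exists and is unique, and $f$ is $\mu$-strongly convex.

The differentiable function $\Phi(\cdot,y(x))$ lies above the convex function $f$ and touches it at $x$. Thus $f$ is differentiable, with

$$\nabla f(x)=\nabla_x\Phi(x,y(x)). \tag{6}$$

The same argument applies to every $f_t$.

### 2.3 Fixing the random choices

Put $a=\sum_ta_t$. With positive probability, the following hold for all $t$:

- **(G1)** $N/4\le\|a_t\|^2\le2N$ and $\|a_t\|_\infty\le\beta$.
- **(G2)** $\langle a_t,v\rangle\le\beta\|\Pi_tv\|$ for $v\in\{y_q,\,x_q-y_q\}$ and every $q$ in a round before $t$.
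- **(G3)** $|\langle a,w\rangle|\le\beta\sqrt T\|w\|$ for all $w\in W_t$.

Indeed, condition on everything that precedes $\xi_t$. Then $\|a_t\|^2$ is chi-squared with between $N/2$ and $N$ degrees of freedom. Its bounds fail with probability at most $2e^{-N/32}$. For any $v$ already determined, $\langle a_t,v\rangle$ is centered Gaussian with variance $\|\Pi_tv\|^2$.

For (G3), a nonzero $w\in W_t$ is orthogonal to $a_1,\dots,a_{t-1}$ and is determined before $\xi_t$. So $\langle a,w\rangle/\|w\|$ is a sum of at most $T$ terms. Each is conditionally centered Gaussian with variance at most 1. The moment generating function of the sum at $\theta$ is therefore at most $e^{\theta^2T/2}$.

Apart from the chi-squared bounds, there are at most $4N^3$ scalar inequalities. Each fails with probability at most $2e^{-p/2}\le2N^{-4}$. The total failure probability is at most $8/N+2Ne^{-N/32}<1$. Fix an outcome that satisfies (G1)–(G3).

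### 2.4 Block smoothness

Fix $x$, let $y=y(x)$, and let $h$ be supported on one block. By (G1) and $\|\nabla H\|\le\beta$,

$$|\langle\nabla_x\ell_t,h\rangle|\le(\beta\sqrt b+\beta)\|h\|\le2\sqrt{pb}\,\|h\|.$$

Each $\ell_t$ is concave in $x$, so $\ell_t(x+h,y)\le\ell_t(x,y)+\langle\nabla_x\ell_t,h\rangle$. Lemma 4 and (6) now give

$$f(x+h)\le\Phi(x+h,y)\le f(x)+\langle\nabla f(x),h\rangle+\big(\tfrac\mu2+1+4pb\big)\|h\|^2.$$

So $f/\mu$ is smooth in each block with constant at most

$$1+\frac{9pb}\mu=1+\frac{(96pT)^2}{n}\le\kappa.$$

### 2.5 The final function gives the recorded answers

**Lemma 5.** *For every query $q$ in round $s$, we have $f(x_q)=f_s(x_q)$ and $\nabla_{i_q}f(x_q)=\nabla_{i_q}f_s(x_q)$.*

*Proof.* **The current piece.** Since $x_q,y_q\in E_s$ and $P_sy_q\in W_s$,

$$\ell_s(x_q,y_q)=\hat\ell_s(y_q),\qquad \nabla_x\ell_s(x_q,y_q)=a_s.$$

The vector $a_s$ vanishes on block $i_q$, so there it agrees with $\nabla_x\hat\ell_s=0$.

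**Later pieces.** Let $t>s$, and put $v=\Pi_t(x_q-y_q)$ and $r=\|\Pi_ty_q\|$. By (G2), (5) and (4),

$$\begin{aligned}
\ell_t(x_q,y_q)&\le\big[\beta\|v\|-H(v)\big]+\big[\beta r-\tfrac12r^2\big]+\tfrac12\|P_ty_q\|^2-2pt\\
&\le p+\tfrac12\|P_sy_q\|^2-2pt\\
&\le\ell_s(x_q,y_q)-p .
\end{aligned}$$

By Lemma 4(3), these pieces contribute nothing. Hence at $(x_q,y_q)$, the functions $\Phi$ and $\Phi_s$ have the same value and the same $x$-gradient in block $i_q$.

**The inner minimizer.** It remains to show that $y_q$ minimizes $\Phi(x_q,\cdot)$. For every $y$, (4) and the identity in (5) give

$$H(\Pi_s(x_q-y))=H(\Pi_s(y_q-y))\le\tfrac12\|y-y_q\|^2,$$

$$\omega_s(y)\ge\tfrac12\|P_sy\|^2-\tfrac12\|y-y_q\|^2.$$

Thus $\ell_s(x_q,y)\ge\hat\ell_s(y)-\|y-y_q\|^2$. By Lemma 4 and the definition of $y_q$,

$$\Phi(x_q,y)\ge\Phi_s(x_q,y)-\|y-y_q\|^2\ge\Phi(x_q,y_q)-\|y-y_q\|^2.$$

So all directional derivatives of the convex function $\Phi(x_q,\cdot)$ at $y_q$ are nonnegative, and $y_q$ is its minimizer. Now apply (6). ∎

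The lemma covers evaluation queries directly. For a minimization query it gives $\nabla_{i_q}f(x_q)=0$, so $x_q$ is also the unique block minimizer of $f$. The algorithm therefore runs on $f$ exactly as it ran against the adversary.

### 2.6 The remaining gap

Every recorded point in round $s$ satisfies $f(x_q)=\Phi_s(x_q,y_q)\ge\hat\ell_s(y_q)\ge-2pT$. In particular,

$$f(\hat x)\ge-2pT,\qquad\text{while}\qquad f(0)\le\Phi(0,0)\le0.$$

Let $\theta=32pT/N\le1$ and $\bar x=-\theta a$. Orthogonality of the $a_t$, (G1) and (G3) give

$$\langle a_t,\bar x\rangle\le-8pT,\qquad \omega_t(\bar x)\le\tfrac12\theta^2pT\le pT,\qquad \tfrac\mu2\|\bar x\|^2\le\mu\theta^2NT=pT.$$

By Lemma 4(1), $f^*\le\Phi(\bar x,\bar x)\le-6pT$. Consequently

$$f(\hat x)-f^*\ge4pT>f(0)-f(\hat x).$$

So (1) fails, which proves Theorem 1. ∎

**Remark (the convex case).** Bounding $S$ below by the average of its arguments gives

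$$f(x)\ge\tfrac\mu2\|x\|^2+\langle a,x\rangle/T-2pT\ge-1026pT.$$

Hence $\|x^*\|^2\le2052pT/\mu$. A rescaling fixed in advance yields block constants $L$, distance $\|x^*\|\le R$, and error at least

$$\frac{LR^2}{513\,(1+(96pT)^2/n)}.$$

For $b=1$ and $n^{3/2}\le Q\le cn^2/\log n$, the deterministic error after $Q$ queries is thus $\Omega(n^3LR^2/(Q\log n)^2)$. The randomized error is $O(n^2LR^2/Q^2)$.

## 3. The lower bounds in Theorem 2

### 3.1 A quadratic gadget

Take $2s$ blocks whose allowed constants are all at least $L\ge4$. Divide them into an odd class and an even class, with $s$ blocks each. Put

$$h=\lceil s/2\rceil,\qquad T=\lfloor\sqrt{hL}/2\rfloor\ge\sqrt{hL}/4 .$$

For $t\le T$, let $u_t$ be a unit vector supported on $h$ blocks of the class with the parity of $t$. Its component in each of these blocks has norm $h^{-1/2}$. Within each block $i$, the components $u_t^i$ are mutually orthogonal. With $z_t=\langle u_t,x\rangle$, define

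$$g(x)=\tfrac12\|x\|^2+\tfrac{T^2}2\sum_{t<T}(z_{t+1}-z_t)^2-\gamma z_1 .$$

Consecutive vectors $u_t$ share no block. So the $i$th diagonal block of the Hessian is

$$A_{ii}=I+T^2\sum_t d_t\,u_t^i(u_t^i)^\top,\qquad d_t\in\{0,1,2\}. \tag{7}$$

Its norm is at most $1+2T^2/h\le L$.

The gap $\Gamma=g(0)-\min g$ is proportional to $\gamma^2$ and does not depend on the choice of the $u_t$. The point $x=(\gamma/T)\sum_tu_t$ shows that $\Gamma\ge\gamma^2/(2T)$. Choose $\gamma$ so that

$$\Gamma=hT\ge\tfrac14h^{3/2}\sqrt L .$$

For every integer $k\ge0$,

$$z_t=0\text{ for all }t>k\quad\Longrightarrow\quad g(x)\ge-kh. \tag{8}$$

This is clear for $k=0$ and for $k\ge T$. Otherwise $z_1^2\le k\sum_t(z_{t+1}-z_t)^2$, so $g(x)\ge-\gamma^2k/(2T^2)\ge-k\Gamma/T$.

Our instances are sums of gadgets on disjoint sets of blocks. Each unused block contributes $\frac12\|x^i\|^2$.

### 3.2 Deterministic algorithms

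Let the algorithm make $Q$ queries, and take $b$ sufficiently large. For each gadget, number the queries aimed at its blocks. Choose $u_t$ when query number $th$ arrives, before answering it, as follows.

- Support $u_t$ on $h$ blocks of the correct class that were not targeted by the gadget's preceding $h-1$ queries. This is possible because $s\ge2h-1$.
- Make each $u_t^i$ orthogonal to the earlier $u_k^i$ and to block $i$ of every point queried so far. This includes the current query and queries aimed at other gadgets.

When the algorithm stops, treat its output as a query point. Choose the remaining vectors by the same rule, avoiding the blocks targeted in the unfinished round.

We check that every answer can be given on time. The value of $g$ at a query point depends only on vectors already chosen.

Now consider a query $(x,i)$ whose number lies in $((t-1)h,\,th]$. It has $z_k=0$ for $k\ge t$. So $\nabla_ig(x)$ is a combination of $x^i,u_1^i,\dots,u_t^i$ with known coefficients, and it is orthogonal to $u_k^i$ for $k>t$. By (7), the block minimizer $x^i-A_{ii}^{-1}\nabla_ig(x)$ also does not depend on these later vectors. For the first $h-1$ such queries, $u_t^i=0$. For the last one, $u_t$ has been chosen.

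By (8), a gadget that receives $Q_j$ queries has value at least $-Q_j$ at the output. Thus $f(0)-f(\hat x)\le Q$, and (1) forces

$$Q\ge\tfrac12\sum_j\Gamma_j,$$

where $\Gamma_j$ is the gap of gadget $j$.

Let $r_j=2^{j+1}-2$. For each $j\ge1$ with $r_j\le n$, place a gadget on the $2^j$ blocks $r_{j-1}+1,\dots,r_j$, with $L=L_{r_j}$. It has $h\ge2^{j-2}$, so

$$\Gamma_j\ge\tfrac1{32}\,2^{3j/2}\sqrt{L_{r_j}}\ \ge\ \tfrac1{128}\sum_{r_j\le i<r_{j+1},\ i\le n}\sqrt{iL_i}.$$

These index ranges cover $2,\dots,n$, which proves the deterministic lower bound. ∎

### 3.3 Randomized algorithms

Place a gadget with $s=h=1$ and $L=L_{2j}$ on each pair $\{2j-1,2j\}$. Take the $u_t$ to be coordinate vectors in blocks of a common size $d$. Write the resulting quadratic as $q(z)=\frac12z^\top Az-c^\top z$. Each $A_{ii}$ is diagonal, and the total gap satisfies

$$\Gamma\ge\tfrac14\sum_j\sqrt{L_{2j}}\ge\tfrac18\sum_{i\ge2}\sqrt{L_i}.$$

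Call coordinate $u_t$ of a gadget *open* once that gadget has received $t$ queries. We now reduce arbitrary algorithms to ones that use only open coordinates, in the spirit of the block Krylov reduction of [5].

Lift $q$ to matrices $X\in\mathbb R^{nd\times M}$ by

$$\tilde q(X)=\tfrac12\operatorname{tr}(X^\top AX)-c^\top Xe_1 .$$

Let $f(x)=\tilde q(U_1x^1,\dots,U_nx^n)$, where the $U_i:\mathbb R^{dM}\to\mathbb R^{d\times M}$ are independent uniformly random isometries. The strong convexity, the block constants and the gap $\Gamma$ are unchanged.

Expose the isometries lazily. At each query, and at the output, expose $U_ix^i$ for all $i$. To answer a query, compute the answer for $\tilde q$ and expose its preimage. Let $V_i$ be the exposed part of the range of $U_i$.

By rotational invariance, the unexposed part of $U_i$ is conditionally a uniform isometry onto $V_i^\perp$. We may therefore generate the image of each new orthogonal direction by projecting a fresh Gaussian matrix onto $V_i^\perp$ and normalizing. At most $n(Q+1)$ such matrices are needed. Draw them in advance, and let $Z\subset\mathbb R^M$ be the span of all their rows.

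**Invariant.** Every element of $V_i$ has the form $z^ie_1^\top+Y$, where $z^i$ is supported on open coordinates and the rows of $Y$ lie in $Z$.

Exposing an image preserves the invariant, because the image is a combination of a Gaussian matrix and elements of $V_i$. At a query point $ze_1^\top+Y$, the block gradient is

$$(Az-c)^ie_1^\top+(AY)^i.$$

Its first term involves at most the next coordinate of the queried gadget, which this query opens. Multiplying by the diagonal matrix $A_{ii}^{-1}$ preserves this form. So both kinds of answer preserve the invariant.

The output thus corresponds to some $\hat X=ze_1^\top+Y$ of this form, and $q(z)\ge-Q$ by (8). Let $P$ project onto $Z^\perp$. Multiplying on the right by $P$ kills $Y$, so

$$f(\hat x)-f^*=\tfrac12\big\|A^{1/2}\big((z-z^*)e_1^\top+Y\big)\big\|_F^2\ \ge\ \|Pe_1\|^2(\Gamma-Q).$$

By symmetry, $\mathbb E\|Pe_1\|^2\ge1-nd(Q+1)/M$. If $Q<\Gamma/2$ and $M$ is large, the expected error exceeds $\Gamma/2$. Some fixed choice of the $U_i$ then violates (1) in expectation. ∎

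## 4. The deterministic upper bound in Theorem 2

We nest the two-block step of [9] over several groups of blocks. The inner problems require small gradients, which we obtain by recursive regularization [1, 10].

Fix positive numbers $M_1,\dots,M_J$ with $M_{j-1}\ge4M_j$. Call a differentiable function $F$ of groups $1,\dots,j$ *$(j,\sigma)$-admissible* if:

- $F$ is $\sigma$-strongly convex, with $0<\sigma\le M_j$;
- $F$ is $(M_k+\sigma)$-smooth in each group $k\le j$.

**Lemma 6.** *There is an absolute constant $C$ with the following property. Let $F$ be $(j,\sigma)$-admissible, and let $x$ be at distance $d$ from its minimizer $x^*$. Using at most $C^j\sqrt{M_k/\sigma}$ partial gradients of each group $k$, a deterministic algorithm finds*

- *(a) a point $y$ with $F(y)-F^*\le\frac\sigma2(d/64)^2$, and hence $\|y-x^*\|\le d/64$;*
- *(b) a point $z$ with $\|\nabla F(z)\|\le\sigma d/4$, and hence $\|z-x^*\|\le d/4$.*

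*Proof.* We use induction on $j$. Put $\lambda=2M_j$.

**A basic step.** Write a point as $x=(u,v)$, where $v$ is group $j$. For $j=1$, the variable $u$ and the following inner call are absent. The function

$$\Psi=F(\cdot,v)+\tfrac\lambda2\|\cdot-u\|^2$$

is $(j-1,\sigma+\lambda)$-admissible. Apply (b) to it, starting at $u$, to get $u'$. If $\delta$ is the distance from $u$ to the minimizer of $\Psi$, then $\|u'-u\|\ge3\delta/4$. Hence

$$\|\nabla\Psi(u')\|\le(\sigma+\lambda)\delta/4\le\lambda\|u'-u\|.$$

Compute $g=(g_u,g_v)=\nabla F(u',v)$. Squaring the last inequality gives $\langle g_u,u-u'\rangle\ge\|g_u\|^2/(2\lambda)$. The point $x^+=(u',\,v-g_v/\lambda)$ satisfies $F(x^+)\le F(u',v)-\|g_v\|^2/(2\lambda)$. Together with convexity at $(u',v)$, these give

$$F(x^+)\le F(w)+\langle g,x-w\rangle-\tfrac1{2\lambda}\|g\|^2\qquad\text{for all }w. \tag{9}$$

**Part (a).** Inequality (9) is all that Nesterov's acceleration needs. Start with $A_0=0$ and $y_0=w_0=x$. Let $\alpha_r>0$ solve $\lambda\alpha_r^2=A_{r-1}+\alpha_r=:A_r$. Take a basic step from $(A_{r-1}y_{r-1}+\alpha_rw_{r-1})/A_r$, with result $y_r$ and vector $g_r$. Set $w_r=w_{r-1}-\alpha_rg_r$.

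Add (9) at $y_{r-1}$ and at $x^*$, with weights $A_{r-1}$ and $\alpha_r$. This shows that

$$A_r(F(y_r)-F^*)+\tfrac12\|w_r-x^*\|^2$$

is nonincreasing. Since $A_r\ge r^2/(4\lambda)$, part (a) takes $O(\sqrt{M_j/\sigma})$ basic steps.

**Part (b).** First compute $y$ as in (a).

If $\sigma>M_j/4$, take one basic step from $y$. By (9) with $w=x^*$, the gradient computed in that step has norm at most $2\lambda d/64\le\sigma d/4$. Return the point at which it was computed.

Otherwise, $F'=F+\frac{3\sigma}2\|\cdot-y\|^2$ is $(j,4\sigma)$-admissible. Its minimizer is at distance $d'\le\|y-x^*\|$ from $y$, since every farther point has a larger value of $F'$ than $x^*$ does. Apply (b) recursively to $F'$, starting at $y$. The result $z$ has $\|\nabla F'(z)\|\le\sigma d'$ and $\|z-y\|\le5d'/4$. Therefore

$$\|\nabla F(z)\|\le\sigma d'+3\sigma\|z-y\|\le5\sigma d'\le\sigma d/4.$$

The recursion multiplies $\sigma$ by 4 each time, so it takes $O(\sqrt{M_j/\sigma})$ basic steps in total.

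**Cost.** A basic step uses one gradient of group $j$. It uses at most $1+C^{j-1}\sqrt{M_k/M_j}$ gradients of each group $k<j$. The induction closes for a sufficiently large absolute constant $C$. ∎

We now prove the upper bound. Let $F=\min_{x^1}f$. It is 1-strongly convex. Freezing $x^1$ at its optimal value gives a differentiable upper bound that touches $F$. So $F$ is differentiable and $L_i$-smooth in each block $i\ge2$. One minimization and one evaluation compute $\nabla_iF$.

Let $D=\sum_{i\ge2}\sqrt{iL_i}$. For $i\ge2$, monotonicity gives

$$D\ge\sqrt{L_i}\sum_{k=2}^i\sqrt k\ge\tfrac12i^{3/2}\sqrt{L_i}.$$

Thus $L_i\le4D^2/i^3$, and $\sum_{i\ge r}L_i\le4D^2/r^2$ for $r\ge2$.

Put $B=2^{\lceil\sqrt{\log_2n}\rceil}$. Let group $j$ consist of the blocks with $2B^{j-1}\le i<2B^j$. There are $J\le1+\sqrt{\log_2n}$ nonempty groups. With $M_j=(D/B^{j-1})^2$, the function $F$ is $(J,1)$-admissible.

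Apply Lemma 6(a) from the origin, and then minimize block 1 once more. This achieves (1). The number of queries is at most

$$1+2\sum_{j\le J}2B^j\,C^J\sqrt{M_j}=1+4JB\,C^JD=2^{O(\sqrt{\log n})}D .$$

This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

We use the dyadic decomposition from the Rademacher–Menshov inequality.

Let $x=x_0,x_1,\dots,x_n=x^+$ be the points of the sweep, and put $d=x^+-x$. Then $d^i=-\nabla_if(x_{i-1})/\lambda$, and block smoothness gives

$$f(x)-f(x^+)\ge\tfrac\lambda2\|d\|^2. \tag{10}$$

Let $\ell=\lceil\log_2n\rceil$. Write $[k]_r$ for $k$ rounded down to a multiple of $2^r$. For $0\le r<\ell$, define a vector $v_r$ blockwise by

$$v_r^i=\nabla_if(x_{[i-1]_r})-\nabla_if(x_{[i-1]_{r+1}}).$$

These vectors telescope: $\sum_rv_r=-\lambda d-\nabla f(x)$.

Fix $r$, and group the indices $i$ by the value $k=[i-1]_{r+1}$. Within one group, every nonzero $v_r^i$ is block $i$ of the same vector $\nabla f(x_{k+2^r})-\nabla f(x_k)$. Therefore

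$$\|v_r\|^2\le L^2\sum_k\|x_{k+2^r}-x_k\|^2\le L^2\|d\|^2.$$

Here $k$ runs over multiples of $2^{r+1}$ with $k+2^r<n$. The last inequality holds because these displacements occupy disjoint blocks.

It follows that $\|\nabla f(x)\|\le(\lambda+\ell L)\|d\|$. Substituting in (10) proves the theorem. ∎

If each sweep begins by minimizing block 1 exactly, then $\nabla_1f=0$ at that point. The theorem can then be applied to the remaining blocks with block 1 frozen, where $L\le\sum_{i\ge2}L_i$ for convex $f$. The resulting rate is independent of $L_1$, as Diakonikolas and Orecchia expected for the cyclic method [6].

## 6. What is not proved

- Theorem 1 is tight only up to logarithms. Its hard functions are not quadratic.
- The randomized lower bound in Theorem 2 uses large blocks. We do not claim it for scalar coordinates, and the separation in Theorem 1 does not need it.
- We do not know whether the factor $2^{O(\sqrt{\log n})}$ in Theorem 2 is necessary. By (3), it can be dropped when all $L_i$ are equal.
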